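# Unconditional uniqueness and the sharp threshold for the singular integration by parts formula of the exponential Euclidean QFT

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the renormalized integration by parts (IbP) formula, or Dyson–Schwinger equation, of the massive Euclidean field with interaction $:e^{\alpha\varphi}:$ on $\mathbb R^2$. We prove that, among all probability measures on tempered distributions, it has exactly one solution if $\alpha^2<8\pi$ and no solution if $\alpha^2\ge 8\pi$. De Vecchi, Gubinelli and Turra had obtained uniqueness for $\alpha^2<4\pi(3-2\sqrt2)$, within a class of measures admitting a regular coupling with the Gaussian free field (GFF). We show that the equation itself forces stochastic domination by the GFF, and we compare two solutions by means of a non-reversible diffusion which contracts a weighted Cameron–Martin norm.

**A.M.S. subject classification:** 81T08, 60H17, 60G60, 28C20

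# 1 Introduction

A scalar Euclidean quantum field theory (QFT) is a probability measure on Schwartz distributions, usually obtained by removing cut-offs from a Gibbsian modification of the Gaussian free field [GJ87]. Its equations of motion take the form of an integration by parts formula, and one would like this formula to single out the measure, however the measure was constructed. Without renormalization, this is the classical problem of recovering a measure from its logarithmic derivative [Bog10]. With renormalization, the logarithmic derivative is only given as a limit, whose meaning depends on the unknown measure.

De Vecchi, Gubinelli and Turra [DGT22] formulated this singular problem for the exponential interaction, or Høegh-Krohn model [AH74], and proved that it is well posed for small charge. Other uniqueness statements are known for the same model. Zegarliński [Zeg84] proved uniqueness of regular Gibbs measures for $\alpha^2<4\pi$. Barashkov and Gubinelli [BG21] proved uniqueness of the infinite volume limit for $\alpha^2<8\pi$ and characterized it variationally. On the torus, the stochastic quantization equation is solved for $\alpha^2<8\pi$ in [HKK20], and uniqueness for the Dirichlet operator is studied in [AKMR20]. These works start from the Gibbsian structure or from the dynamics, and they do not say which measures solve the singular IbP formula. For polynomial models, uniqueness of the invariant measure in infinite volume is known at high temperature [BDW25, DHYZ25]. For fields on the line, where no renormalization occurs, the IbP formula was recently shown to be equivalent to the Dobrushin–Lanford–Ruelle equations [BDV26].

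The purpose of this paper is to solve the problem of [DGT22] for every value of the charge and with no a priori condition on the measure.

We now describe the setting. Fix $m,\alpha>0$. Let $g\in C_c^\infty(\mathbb R^2)$ be even and non-negative with integral one, and put $g_\varepsilon=\varepsilon^{-2}g(\cdot/\varepsilon)$ for $\varepsilon\in(0,1]$. Let $f_\varepsilon:\mathbb R^2\to[0,1]$ be continuous, compactly supported cut-offs with $f_\varepsilon\to1$ pointwise. The regularized drift is

$$B_\varepsilon(\varphi):=(-\Delta+m^2)\varphi+\alpha f_\varepsilon\, e^{\alpha g_\varepsilon*\varphi-\frac{\alpha^2}{2}c_\varepsilon},\qquad c_\varepsilon:=\langle g_\varepsilon,(-\Delta+m^2)^{-1}g_\varepsilon\rangle. \tag{1.1}$$

Let $\mathcal M$ be a subset of the set $\mathcal P(\mathcal S')$ of all probability measures on $\mathcal S'(\mathbb R^2)$.

**Problem A** ([DGT22])**.** *Find $\nu\in\mathcal M$ such that, for all $f\in\mathcal S(\mathbb R^2)$ and all smooth bounded cylinder functions $F$,*

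$$\int\langle\nabla F(\varphi),f\rangle\,\nu(\mathrm d\varphi)=\lim_{\varepsilon\to0}\int F(\varphi)\,\langle B_\varepsilon(\varphi),f\rangle\,\nu(\mathrm d\varphi). \tag{1.2}$$

It is understood that the integrals exist, that is, for each $f$ the function $\langle B_\varepsilon,f\rangle$ is $\nu$-integrable when $\varepsilon$ is small.

In [DGT22], the class $\mathcal M=\mathcal M_{B_Y}$ consists of the laws of sums $X+Y$, where $X$ is a GFF and $Y\le0$ has a finite first moment in a weighted Besov space of positive regularity. In that class, Theorem 1.2 of [DGT22] gives existence and uniqueness for $\alpha^2<4\pi(3-2\sqrt2)\approx0.69\pi$, and Theorem 1.3 of [DGT22] gives existence for $\alpha^2<8\pi$. We are not aware of a later improvement. Our results are the following.

**Theorem 1.1.** *If $\alpha^2<8\pi$, then Problem A with $\mathcal M=\mathcal P(\mathcal S')$ has exactly one solution.*

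The range of the charge cannot be enlarged.

**Theorem 1.2.** *If $\alpha^2\ge8\pi$, then Problem A with $\mathcal M=\mathcal P(\mathcal S')$ has no solution.*

The solution in Theorem 1.1 is the usual exponential measure (see Theorem 2.6). By the existence theorem of [DGT22] it belongs to $\mathcal M_{B_Y}$. Thus Theorem 1.2 of that paper holds for all $\alpha^2<8\pi$, and its coupling hypothesis is a consequence of the equation. The new assertions here are uniqueness and non-existence. We include a short proof of existence to keep the paper self-contained.

The proof of uniqueness has three ingredients. First, the exponential is positive, so (1.2) implies an inequality in which $\varepsilon$ no longer appears. This inequality forces $\nu$ to be stochastically dominated by the GFF, and so the regularized nonlinearity is bounded in $L^p(\nu)$, for some $p>1$, with values in a weighted $H^{-1}$ space. Second, truncating the exponential at height $\varepsilon^{-2}$ does not change the limit when $\alpha^2<8\pi$, and it makes the drift strongly monotone. This property survives convex combinations, so Mazur's lemma turns weak convergence of the drifts into strong convergence. Third, we prove a stability estimate which only requires the error in the drift to be small in $L^1(\nu)$, with values in the same weighted $H^{-1}$ space. For this we replace the stochastic heat equation used in [DGT22] by a non-reversible diffusion adapted to the weight.

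The idea of testing the equation against the solution of a regularized Kolmogorov equation is already the basis of [DGT22]. It is also the generator approach to Stein's method [Bar90]. In finite dimensions, bounds derived in this way from contracting, possibly non-reversible, diffusions are given in [GDVM19]. Conjugation by a slowly varying weight goes back to [CT73]. The proofs of existence and non-existence use the Cameron–Martin shift by a Green function and the notion of thick point, both standard in the theory of Gaussian multiplicative chaos [Kah85, Ber17, DKRV16].

**Remark 1.3.** For $\alpha^2\ge8\pi$ the multiplicative chaos of the GFF vanishes [Kah85] (see [AGH79] for an earlier triviality result). Theorem 1.2 does not follow from this, because the limit in (1.2) is taken outside the integral and could be carried by events of vanishing probability. We do not treat the critical model with a normalization different from (1.1). Nor do we treat the non-symmetric Fokker–Planck–Kolmogorov equation for the pair $(X,Y)$, called Problem B in [DGT22], for which uniqueness is stated there up to $\alpha^2\approx2.2\pi$.

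## Plan of the paper

Section 2 derives from Problem A the comparison with the GFF and describes the exponential measure. Uniqueness is proved in Section 3, existence in Section 4, and Theorem 1.2 in Section 5. Appendix A contains the estimates on the Wick exponential of the GFF.

## Notation

We write $a\lesssim b$ if $a\le Kb$ with $K$ independent of the variables under consideration, and $a\simeq b$ if $a\lesssim b\lesssim a$. Integration with respect to $\nu$ is denoted by $\mathbb E_\nu$. Function spaces are over $\mathbb R^2$, and $B(x,r)$ is an open ball. We put $\gamma:=\alpha^2/(4\pi)$.

Let $A=-\Delta+m^2$ and $C=A^{-1}$. Both are bijections of $\mathcal S$, and $C$ is convolution with a function $G>0$ of integral $m^{-2}$. The GFF is the centered Gaussian measure $\mu$ with covariance $C$. Sobolev spaces are normed by $\|u\|_{H^s}=\|A^{s/2}u\|_{L^2}$. Since $G>0$, the $H^{-1}$ norm is monotone on non-negative functions.

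We write $F\in\mathrm{Cyl}^b$ if $F(\varphi)=\tilde F(\langle\varphi,u_1\rangle,\dots,\langle\varphi,u_n\rangle)$ with $u_i\in\mathcal S$ and $\tilde F\in C_b^\infty(\mathbb R^n)$, and we put $D_fF=\langle\nabla F,f\rangle$. The subscript $b$ means that the function and its derivatives, up to the indicated order, are bounded. We abbreviate

$$\varphi_\varepsilon=g_\varepsilon*\varphi,\qquad M_\varepsilon(x)=e^{\alpha\varphi_\varepsilon(x)-\frac{\alpha^2}2c_\varepsilon},\qquad h_{\varepsilon,x}=\alpha\,(G*g_\varepsilon)(\cdot-x).$$

Then $0\le h_{\varepsilon,x}\in\mathcal S$, and $M_\varepsilon(x)=\exp(\langle\varphi,Ah\rangle-\frac12\|h\|_{H^1}^2)$ for $h=h_{\varepsilon,x}$.

The function $G(x)+\frac1{2\pi}\log|x|$ is locally bounded, and $G(x)\lesssim e^{-m|x|}$ for $|x|\geq 1$. Hence, uniformly in $0<\varepsilon\le\delta\le1$ and in $x$ in a bounded set,

$$G*g_\delta(x)=\frac1{2\pi}\log\frac1{|x|\vee\delta}+O(1),\qquad G*g_\delta*g_\varepsilon(x)=\frac1{2\pi}\log\frac1{|x|\vee\delta}+O(1), \tag{1.3}$$

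and both functions are $\lesssim e^{-m|x|}$ for $|x|\ge1$. In particular $e^{\alpha^2c_\delta/2}\simeq\delta^{-\gamma}$.

We use the integrable weight $\rho(x)=(1+k^2|x|^2)^{-3/2}$. Multiplication by $\rho$ is a bijection of $\mathcal S$. With $\sigma=-\log\rho$,

$$\mathsf L:=C\rho A\rho^{-1}=I-C\big(2\nabla\sigma\cdot\nabla+\Delta\sigma+|\nabla\sigma|^2\big).$$

Each derivative of $\sigma$ of order at least one is $O(k)$ in the supremum norm. We can therefore fix $k\in(0,1]$ so small that

$$|\nabla\rho|\le m\rho,\qquad\|\mathsf L-I\|_{H^1\to H^1}\le\tfrac14,\qquad\|\mathsf L-I\|_{H^{-3}\to H^{-3}}\le\tfrac14. \tag{1.4}$$

When $\gamma<2$ we also fix exponents

$$1<p<\min(2,2/\gamma),\qquad q=p-1,\qquad\theta=q(2-\gamma p)>0. \tag{1.5}$$

# 2 Formulation of the problem and first consequences

## 2.1 An inequality implied by Problem A

We begin with a one-sided version of the Cameron–Martin formula.

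**Lemma 2.1.** *Let $\nu\in\mathcal P(\mathcal S')$. Suppose that $\mathbb E_\nu[D_hF-F\langle\varphi,Ah\rangle]\ge0$ whenever $0\le h\in\mathcal S$, $0\le F\in\mathrm{Cyl}^b$ and $F\langle\varphi,Ah\rangle$ is bounded. Then, for all $0\le F\in\mathrm{Cyl}^b$, $\varepsilon\in(0,1]$ and $x\in\mathbb R^2$,*

$$\mathbb E_\nu[F\,M_\varepsilon(x)]\le\mathbb E_\nu[F(\varphi+h_{\varepsilon,x})],\qquad\text{and in particular}\quad\mathbb E_\nu[M_\varepsilon(x)]\le1. \tag{2.1}$$

**Proof.** Write $h=h_{\varepsilon,x}$. After adding a variable to $\tilde F$, we may assume that $u_1=Ah$. Suppose first that $\tilde F$ has compact support, and set

$$F_t(\varphi)=F(\varphi+(1-t)h)\exp\Big(t\langle\varphi,Ah\rangle-\frac{t^2}2\|h\|_{H^1}^2\Big),\qquad t\in[0,1].$$

This is a non-negative, smooth, compactly supported function of the same variables, and

$$\partial_tF_t=-\big(D_hF_t-F_t\langle\varphi,Ah\rangle\big).$$

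Hence $\mathbb E_\nu[F_1]\le\mathbb E_\nu[F_0]$, which is (2.1). For general $F$, multiply $\tilde F$ by cut-offs increasing to $1$ and use monotone convergence. □

If all linear functionals $\langle\varphi,u\rangle$, $u\in\mathcal S$, are $\nu$-integrable, we measure the failure of Gaussian integration by parts by the bilinear form

$$J_\nu(F,f):=\mathbb E_\nu\big[D_fF-F\langle\varphi,Af\rangle\big],\qquad F\in\mathrm{Cyl}^b,\ f\in\mathcal S.$$

**Definition 2.2.** *We denote by $\mathcal M_+$ the set of $\nu\in\mathcal P(\mathcal S')$ for which all linear functionals are integrable and*

i. *$J_\nu(F,f)\ge0$ whenever $F\ge0$ and $f\ge0$,*

ii. *$|J_\nu(F,f)|\le\alpha\|F\|_\infty\|f\|_{L^1}$ for all $F$ and $f$.*

**Proposition 2.3.** *For any $\alpha>0$, every solution $\nu\in\mathcal P(\mathcal S')$ of Problem A belongs to $\mathcal M_+$ and satisfies (2.1). Moreover,*

$$J_\nu(F,f)=\alpha\lim_{\varepsilon\to0}\int_{\mathbb R^2}f_\varepsilon(x)f(x)\,\mathbb E_\nu[F\,M_\varepsilon(x)]\,\mathrm dx. \tag{2.2}$$

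**Proof.** For $F,h\ge0$ we have $F\langle B_\varepsilon,h\rangle\ge F\langle\varphi,Ah\rangle$. So (1.2) implies the hypothesis of Lemma 2.1, and (2.1) holds. Consequently $\langle f_\varepsilon M_\varepsilon,f\rangle$ is integrable for every $f\in\mathcal S$, and then so is

$$\langle\varphi,Af\rangle=\langle B_\varepsilon,f\rangle-\alpha\langle f_\varepsilon M_\varepsilon,f\rangle.$$

Since $A\mathcal S=\mathcal S$, all linear functionals are integrable. Now (1.2) can be rewritten as (2.2), and conditions i. and ii. follow from (2.2) and (2.1). □

## 2.2 A priori comparison with the free field

**Proposition 2.4.** *Let $\nu\in\mathcal M_+$ and $F=\tilde F(\langle\varphi,u_1\rangle,\dots,\langle\varphi,u_n\rangle)\in\mathrm{Cyl}^b$.*

i. *We have $|\mathbb E_\nu F-\mathbb E_\mu F|\le\alpha m^{-2}\sum_i\|\partial_i\tilde F\|_\infty\|u_i\|_{L^1}$.*

ii. *If $u_i\ge0$ and $\partial_i\tilde F\ge0$ for all $i$, then $\mathbb E_\nu F\le\mathbb E_\mu F$.*

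iii. *If $D\subset\mathbb R^2$ is compact and $\Psi:C(D)\to[0,\infty)$ is continuous and non-decreasing, then $\mathbb E_\nu[\Psi(\varphi_\varepsilon|_D)]\le\mathbb E_\mu[\Psi(\varphi_\varepsilon|_D)]$.*

iv. *If $J_\nu\equiv0$, then $\nu=\mu$.*

**Proof.** Consider the Ornstein–Uhlenbeck interpolation

$$F_t(\varphi)=\int F\big(e^{-t}\varphi+\sqrt{1-e^{-2t}}\,X\big)\,\mu(\mathrm dX).$$

It is a cylinder function of the same variables, given by some $\tilde F_t$ with

$$\partial_t\tilde F_t(y)=\sum_{i,j}\langle u_j,Cu_i\rangle\,\partial_i\partial_j\tilde F_t(y)-\sum_iy_i\,\partial_i\tilde F_t(y).$$

Let $F_{t,i}$ be the cylinder function given by $\partial_i\tilde F_t$. The last equation reads $\partial_tF_t=\sum_i(D_{Cu_i}F_{t,i}-F_{t,i}\langle\varphi,u_i\rangle)$. Since $F_t\to\mathbb E_\mu F$ boundedly as $t\to\infty$, we get

$$\mathbb E_\mu F-\mathbb E_\nu F=\int_0^\infty\sum_iJ_\nu(F_{t,i},Cu_i)\,\mathrm dt.$$

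This gives iv. Point i. follows from $\|F_{t,i}\|_\infty\le e^{-t}\|\partial_i\tilde F\|_\infty$ and $\|Cu_i\|_{L^1}\le m^{-2}\|u_i\|_{L^1}$. Under the hypotheses of ii. we have $F_{t,i}\ge0$ and $Cu_i\ge0$, so the integrand is non-negative.

For iii., by monotone convergence we may take $\Psi$ bounded. Let $(\zeta_i)$ be a finite continuous partition of unity on $D$, and let $x_i\in\operatorname{supp}\zeta_i$. Then $\Psi(\sum_i\varphi_\varepsilon(x_i)\zeta_i)$ is a bounded, continuous, non-decreasing function of the variables $\langle\varphi,g_\varepsilon(\cdot-x_i)\rangle$. Point ii. applies to it after mollification. It remains to let the diameters of the supports tend to zero. □

**Corollary 2.5.** *Uniformly in $\nu\in\mathcal M_+$,*

$$\mathbb E_\nu|\langle\varphi,u\rangle|\le\|u\|_{H^{-1}}+\alpha m^{-2}\|u\|_{L^1}\quad(u\in\mathcal S),\qquad\mathbb E_\nu\|\rho\varphi\|_{H^{-3}}\lesssim1. \tag{2.3}$$

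*If $\alpha^2<8\pi$, then also, uniformly in $\nu\in\mathcal M_+$, $\varepsilon$ and $x$,*

$$\mathbb E_\nu[M_\varepsilon(x)^p]\lesssim\varepsilon^{-\gamma pq},\qquad\mathbb E_\nu\|\rho f_\varepsilon M_\varepsilon\|_{H^{-1}}^p\lesssim1. \tag{2.4}$$

**Proof.** The first bound follows from Proposition 2.4 i., on approximating $|y|$ from below by bounded smooth $1$-Lipschitz functions.

For the second, take a partition of unity $\zeta_z=\zeta(\cdot-z)$, $z\in\mathbb Z^2$, with $\zeta\in C_c^\infty((-1,1)^2)$. Take also $\tilde\zeta\in C_c^\infty((-\pi,\pi)^2)$ equal to $1$ on $[-1,1]^2$. Expand $\zeta_z\rho\varphi$ in a Fourier series on $z+(-\pi,\pi)^2$ and multiply by $\tilde\zeta(\cdot-z)$. Since $\|\tilde\zeta e^{in\cdot}\|_{H^{-3}}\lesssim(1+|n|)^{-3}$, we get

$$\|\zeta_z\rho\varphi\|_{H^{-3}}\lesssim\sum_{n\in\mathbb Z^2}(1+|n|)^{-3}\,|\langle\varphi,\zeta_z\rho\,e^{-in\cdot}\rangle|.$$

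By the first bound, the right-hand side has expectation $\lesssim\rho(z)$, which is summable in $z$.

Both random variables in (2.4) are continuous non-decreasing functionals of $\varphi_\varepsilon$ on a compact set. By Proposition 2.4 iii. it suffices to bound them under $\mu$, which is done in Proposition A.1. □

## 2.3 The exponential measure

Let $\alpha^2<8\pi$. We recall the basic theorem on Gaussian multiplicative chaos [Kah85, Sha16, Ber17]: there is a random Radon measure $M=M(\varphi)$ on $\mathbb R^2$, defined $\mu$-a.s. and independent of $g$, such that

$$\langle M_\varepsilon,w\rangle\to\langle M,w\rangle\quad\text{in }L^1(\mu) \tag{2.5}$$

for all $w\in C_c$. Since $\mathbb E_\mu M_\varepsilon(x)=1$, the mean of $M$ is Lebesgue measure, and (2.5) extends to all $w\in L^1$. For $h\in\mathcal S$, the identity $M_\varepsilon(\varphi+h)=e^{\alpha g_\varepsilon*h}M_\varepsilon(\varphi)$ and the Cameron–Martin theorem give

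$$M(\varphi+h)=e^{\alpha h}M(\varphi)\qquad\mu\text{-a.s.} \tag{2.6}$$

For a continuous, compactly supported $\chi:\mathbb R^2\to[0,1]$, let

$$\nu_\chi:=Z_\chi^{-1}e^{-\langle M,\chi\rangle}\mu,\qquad Z_\chi:=\mathbb E_\mu\big[e^{-\langle M,\chi\rangle}\big].$$

The following more precise form of Theorem 1.1 is proved at the end of Section 4.

**Theorem 2.6.** *Let $\alpha^2<8\pi$. There is a Euclidean invariant measure $\nu^{\exp}$ such that $\nu_{\chi_n}\to\nu^{\exp}$ weakly whenever $\chi_n\to1$ pointwise. For every choice of $g$ and $(f_\varepsilon)$, it is the only solution of Problem A in $\mathcal P(\mathcal S')$.*

# 3 Uniqueness of the solution

## 3.1 Proof of uniqueness

We work with the weighted field $\psi=\rho\varphi$, which lies in $H^{-3}$ by (2.3).

**Definition 3.1.** *A map $\mathcal N\in C_b^3(H^{-3};H^{-1})$ is called* admissible *if*

$$\langle\mathcal N(\psi+z)-\mathcal N(\psi),z\rangle\ge-\tfrac14\|z\|_{H^1}^2\qquad\text{for all }\psi\in H^{-3},\ z\in H^1.$$

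Admissible maps form a convex set. For $\kappa>0$, define the truncated nonlinearity $\mathcal N_\varepsilon$ by

$$\mathcal N_\varepsilon(\rho\varphi):=\alpha\rho f_\varepsilon\,\frac{M_\varepsilon}{1+\kappa\varepsilon^2M_\varepsilon}.$$

**Lemma 3.2.** *There is $\kappa>0$ such that $\mathcal N_\varepsilon$ is admissible for every $\varepsilon\in(0,1]$.*

**Proof.** We have $\mathcal N_\varepsilon(\psi)=\alpha\rho f_\varepsilon\,\tau(g_\varepsilon*(\rho^{-1}\psi))$, where $\tau(t)=e(t)/(1+\kappa\varepsilon^2e(t))$ and $e(t)=e^{\alpha t-\alpha^2c_\varepsilon/2}$. The logistic function $\tau$ belongs to $C_b^\infty(\mathbb R)$, and $0\le\tau'\le\alpha/(4\kappa\varepsilon^2)$. The linear map $\psi\mapsto g_\varepsilon*(\rho^{-1}\psi)$ is bounded from $H^{-3}$ to $C(\operatorname{supp}f_\varepsilon)$. Hence $\mathcal N_\varepsilon\in C_b^3(H^{-3};H^{-1})$.

Put $T_\varepsilon z=\rho\,g_\varepsilon*(\rho^{-1}z)$. Then

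$$(T_\varepsilon z-z)(x)=\int g_\varepsilon(y)\Big[\Big(\frac{\rho(x)}{\rho(x-y)}-1\Big)z(x-y)+z(x-y)-z(x)\Big]\mathrm dy.$$

By (1.4), $|\rho(x)/\rho(x-y)-1|\le e^{m|y|}-1$. Therefore $\|T_\varepsilon z-z\|_{L^2}\le K\varepsilon\|z\|_{H^1}$, with $K$ depending only on $g$ and $m$.

By the mean value theorem, $\mathcal N_\varepsilon(\psi+z)-\mathcal N_\varepsilon(\psi)=V\,T_\varepsilon z$ for a function $V$ with $0\le V\le\alpha^2/(4\kappa\varepsilon^2)$. Using $ab\ge-\frac14(a-b)^2$, we obtain

$$\int V\,(T_\varepsilon z)\,z\,\mathrm dx\ge-\frac14\int V\,(T_\varepsilon z-z)^2\,\mathrm dx\ge-\frac{\alpha^2K^2}{16\kappa}\|z\|_{H^1}^2.$$

It suffices to take $\kappa=\alpha^2K^2/4$. □

We fix this $\kappa$. The main tool is the next estimate, whose proof is postponed to Section 3.2. Its constant does not depend on $\mathcal N$.

**Proposition 3.3.** *For $j=1,2$, let $\nu_j\in\mathcal P(\mathcal S')$ and $\beta_j\in L^1(\nu_j;H^{-1})$ satisfy $\mathbb E_{\nu_j}\|\rho\varphi\|_{H^{-3}}<\infty$ and*

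$$J_{\nu_j}(F,\rho f)=\mathbb E_{\nu_j}[F\,\langle\beta_j,f\rangle]\qquad\text{for all }F\in\mathrm{Cyl}^b,\ f\in\mathcal S. \tag{3.1}$$

*Then, for every admissible $\mathcal N$ and every $F\in\mathrm{Cyl}^b$,*

$$|\mathbb E_{\nu_1}F-\mathbb E_{\nu_2}F|\le2[F]\sum_{j=1,2}\mathbb E_{\nu_j}\|\beta_j(\varphi)-\mathcal N(\rho\varphi)\|_{H^{-1}},$$

*where $[F]:=\sup_\varphi\|\rho^{-1}\nabla F(\varphi)\|_{H^{-1}}<\infty$.*

**Theorem 3.4.** *If $\alpha^2<8\pi$, then Problem A has at most one solution in $\mathcal P(\mathcal S')$.*

**Proof.** Let $\nu_1,\nu_2$ be solutions. They belong to $\mathcal M_+$ by Proposition 2.3, so Corollary 2.5 applies to both.

Since $0\le\mathcal N_\varepsilon(\rho\varphi)\le\alpha\rho f_\varepsilon M_\varepsilon$, the second bound in (2.4) shows that the functions $\varphi\mapsto\mathcal N_\varepsilon(\rho\varphi)$ are bounded in the reflexive space

$$\mathcal X=L^p(\nu_1+\nu_2;H^{-1}).$$

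Along some sequence $\varepsilon_n\to0$ they converge weakly to some $\beta\in\mathcal X$.

The truncation is negligible. Indeed, $t/(1+t)\le t^q$ for $t\ge0$, so the first bound in (2.4) gives

$$\mathbb E_{\nu_j}\Big|M_\varepsilon(x)-\frac{M_\varepsilon(x)}{1+\kappa\varepsilon^2M_\varepsilon(x)}\Big|\le(\kappa\varepsilon^2)^q\,\mathbb E_{\nu_j}[M_\varepsilon(x)^p]\lesssim\varepsilon^\theta.$$

Together with (2.2), this yields

$$J_{\nu_j}(F,\rho f)=\lim_{n\to\infty}\mathbb E_{\nu_j}\big[F\,\langle\mathcal N_{\varepsilon_n}(\rho\varphi),f\rangle\big]=\mathbb E_{\nu_j}[F\,\langle\beta,f\rangle].$$

Thus (3.1) holds with $\beta_1=\beta_2=\beta$.

By Mazur's lemma there are finite convex combinations $\mathcal N^{(l)}$ of the maps $\mathcal N_{\varepsilon_n}$ such that $\mathcal N^{(l)}(\rho\varphi)\to\beta$ in the norm of $\mathcal X$. Each $\mathcal N^{(l)}$ is admissible by Lemma 3.2. Applying Proposition 3.3 with $\mathcal N=\mathcal N^{(l)}$ and letting $l\to\infty$, we get $\mathbb E_{\nu_1}F=\mathbb E_{\nu_2}F$ for all $F\in\mathrm{Cyl}^b$. Hence $\nu_1=\nu_2$. □

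## 3.2 Analysis of an auxiliary diffusion

In terms of $\varphi$, the diffusion below is a Langevin dynamics with the non-symmetric mobility $\rho^{-1}C\rho$. We can use it because (3.1) holds in every direction.

**Proof of Proposition 3.3.** Write $\mathcal H=H^{-3}$ and identify its dual with $H^3$.

*Step 1. The noise.* Consider the bounded symmetric form on $H^3$

$$\mathcal Q(u,v)=\tfrac12\big(\langle\rho^2Cu,v\rangle+\langle\rho^2Cv,u\rangle\big).$$

It is non-negative, because with $w=Cu$ the first condition in (1.4) gives

$$\mathcal Q(u,u)=\langle\rho^2w,Aw\rangle=\int\Big(|\nabla(\rho w)|^2+(m^2\rho^2-|\nabla\rho|^2)w^2\Big)\mathrm dx\ge0.$$

By the Cauchy–Schwarz inequality, its trace is at most $\|\rho A^{-3/2}\|_{\mathrm{HS}}\|\rho A^{-5/2}\|_{\mathrm{HS}}$. These Hilbert–Schmidt norms on $L^2$ are finite since $\rho\in L^2$. So there is a centered Gaussian vector $\Xi$ in $\mathcal H$ with $\mathbb E[\langle\Xi,u\rangle\langle\Xi,v\rangle]=\mathcal Q(u,v)$. For $\Phi\in C_b^2(\mathcal H)$ put

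$$\Delta_{\mathcal Q}\Phi(\psi)=\mathbb E\big[\mathrm D^2\Phi(\psi)[\Xi,\Xi]\big].$$

*Step 2. A Fokker–Planck–Kolmogorov equation.* We claim that, with $\psi=\rho\varphi$,

$$\mathbb E_{\nu_j}\big[\Delta_{\mathcal Q}\Phi(\psi)-\mathrm D\Phi(\psi)[\mathsf L\psi+C\beta_j]\big]=0\qquad\text{for all }\Phi\in C_b^2(\mathcal H). \tag{3.2}$$

First let $\Phi(\psi)=\tilde\Phi(\langle\psi,u_1\rangle,\dots,\langle\psi,u_n\rangle)$ with $u_i\in\mathcal S$ and $\tilde\Phi\in C_b^\infty$. Apply (3.1) with $f=Cu_i$ to the cylinder function $F_i(\varphi)=\partial_i\tilde\Phi(\langle\varphi,\rho u_1\rangle,\dots,\langle\varphi,\rho u_n\rangle)$. We have

$$D_{\rho Cu_i}F_i=\sum_l\partial_l\partial_i\tilde\Phi\;\langle\rho^2Cu_i,u_l\rangle,\qquad\langle\varphi,A\rho Cu_i\rangle=\langle\mathsf L\psi,u_i\rangle,\qquad\langle\beta_j,Cu_i\rangle=\langle C\beta_j,u_i\rangle.$$

Summing over $i$ gives (3.2). By mollification it also holds for $\tilde\Phi\in C_b^2$.

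For general $\Phi$, take an orthonormal basis of $\mathcal H$ made of Schwartz functions, and let $\Pi_n$ be the orthogonal projection onto the first $n$ of them. Then $\Phi\circ\Pi_n$ is of the form just treated. Since $\Pi_n\to I$ strongly, $\mathbb E\|\Xi\|_{\mathcal H}^2<\infty$ and $\|\mathsf L\psi+C\beta_j\|_{\mathcal H}\in L^1(\nu_j)$, dominated convergence proves (3.2).

*Step 3. Contraction.* Let $W$ be a Wiener process in $\mathcal H$ such that $W_1$ has the law of $\Xi$, and consider

$$\mathrm d\psi_t=-\big(\mathsf L\psi_t+C\mathcal N(\psi_t)\big)\mathrm dt+\sqrt2\,\mathrm dW_t. \tag{3.3}$$

The noise is additive, and the drift is a map $\mathcal H\to\mathcal H$ with bounded derivatives of orders one, two and three. So (3.3) is solved path by path as an ordinary differential equation. Its flow is $C^2$ in the initial datum, with deterministic bounds on the two derivatives on bounded time intervals.

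Take two solutions driven by the same noise, with $\psi_0-\psi_0'=z_0+y_0$, where $z_0\in H^1$ and $y_0\in\mathcal H$. Put $y_t=e^{-t\mathsf L}y_0$, so that $\|y_t\|_{\mathcal H}\le e^{-3t/4}\|y_0\|_{\mathcal H}$ by (1.4). The remainder $z_t=\psi_t-\psi_t'-y_t$ solves

$$\dot z_t=-\mathsf Lz_t-C\big[\mathcal N(\psi_t'+y_t+z_t)-\mathcal N(\psi_t'+y_t)\big]-C\big[\mathcal N(\psi_t'+y_t)-\mathcal N(\psi_t')\big].$$

The operator $C:H^{-1}\to H^1$ is an isometry and $\mathsf L$ is bounded on $H^1$, so Duhamel's formula gives $z\in C^1(\mathbb R_+;H^1)$. Let $K_{\mathcal N}$ be the Lipschitz constant of $\mathcal N$. Taking the $H^1$ scalar product with $z_t$, and using (1.4) and admissibility, we find

$$\frac12\frac{\mathrm d}{\mathrm dt}\|z_t\|_{H^1}^2\le\Big(-\frac34+\frac14\Big)\|z_t\|_{H^1}^2+K_{\mathcal N}\|y_t\|_{\mathcal H}\|z_t\|_{H^1}.$$

Therefore

$$\|z_t\|_{H^1}\le e^{-t/2}\big(\|z_0\|_{H^1}+4K_{\mathcal N}\|y_0\|_{\mathcal H}\big). \tag{3.4}$$

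*Step 4. Conclusion.* Let $\Phi(\psi)=F(\rho^{-1}\psi)$. Then $\Phi\in C_b^\infty(\mathcal H)$, and $|\Phi(\psi+z)-\Phi(\psi)|\le[F]\|z\|_{H^1}$ for $z\in H^1$. Set $\Phi_t(\psi)=\mathbb E[\Phi(\psi_t)\mid\psi_0=\psi]$. By the regularity of the flow, $\Phi_t$ is bounded in $C_b^2(\mathcal H)$ on bounded time intervals. By Itô's formula and the Markov property, it solves the backward Kolmogorov equation (see [DZ14, Chapter 9])

$$\partial_t\Phi_t(\psi)=\Delta_{\mathcal Q}\Phi_t(\psi)-\mathrm D\Phi_t(\psi)[\mathsf L\psi+C\mathcal N(\psi)].$$

The right-hand side is $\lesssim1+\|\psi\|_{\mathcal H}$ on bounded time intervals. We may thus integrate in $t$ and with respect to $\nu_j$. Using (3.2), we obtain

$$\mathbb E_{\nu_j}[\Phi_T(\rho\varphi)]-\mathbb E_{\nu_j}F=\int_0^T\mathbb E_{\nu_j}\Big[\mathrm D\Phi_t(\rho\varphi)\big[C(\beta_j-\mathcal N(\rho\varphi))\big]\Big]\mathrm dt.$$

Estimate (3.4) with $y_0=0$ gives $|\mathrm D\Phi_t(\psi)[z]|\le e^{-t/2}[F]\|z\|_{H^1}$. Hence, for all $T$,

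$$\big|\mathbb E_{\nu_j}[\Phi_T(\rho\varphi)]-\mathbb E_{\nu_j}F\big|\le2[F]\,\mathbb E_{\nu_j}\|\beta_j-\mathcal N(\rho\varphi)\|_{H^{-1}}. \tag{3.5}$$

Estimate (3.4) with $z_0=0$, together with the decay of $y_t$, shows that $\Phi_T(\psi)-\Phi_T(\psi')\to0$ as $T\to\infty$, for all $\psi,\psi'\in\mathcal H$. By bounded convergence under $\nu_1\otimes\nu_2$,

$$\mathbb E_{\nu_1}[\Phi_T(\rho\varphi)]-\mathbb E_{\nu_2}[\Phi_T(\rho\varphi)]\to0.$$

The proposition follows from this and (3.5). □

# 4 Existence of a solution via Cameron–Martin shifts

Throughout this section $\alpha^2<8\pi$.

## 4.1 Measures with a spatial cut-off

**Lemma 4.1.** *The measures $\nu_\chi$ belong to $\mathcal M_+$, satisfy (2.1), and*

$$J_{\nu_\chi}(F,f)=\alpha\,\mathbb E_{\nu_\chi}[F\,\langle M,\chi f\rangle]. \tag{4.1}$$

*If $0\le w\in L^1$ and $\Theta:\mathbb R_+\to\mathbb R_+$ is Lipschitz and non-decreasing, then*

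$$\mathbb E_{\nu_\chi}[\Theta(\langle M,w\rangle)]\le\mathbb E_\mu[\Theta(\langle M,w\rangle)]. \tag{4.2}$$

*Finally, each linear functional is uniformly integrable with respect to the family $(\nu_\chi)_\chi$.*

**Proof.** Apply Gaussian integration by parts in the direction $f$ to $Fe^{-\langle M_\varepsilon,\chi\rangle}$. We have $D_f\langle M_\varepsilon,\chi\rangle=\alpha\langle M_\varepsilon,\chi\,(g_\varepsilon*f)\rangle$, so letting $\varepsilon\to0$ with (2.5) gives (4.1). In particular Lemma 2.1 applies.

Since $\nu_\chi\le Z_\chi^{-1}\mu$, the convergence (2.5) also holds in $L^1(\nu_\chi)$. Hence $\mathbb E_{\nu_\chi}\langle M,|f|\rangle\le\|f\|_{L^1}$ by (2.1), and $\nu_\chi\in\mathcal M_+$. Proposition 2.4 iii. gives (4.2) for compactly supported $w$ and with $M_\varepsilon$ in place of $M$. The general case follows by convergence in $L^1$.

For the last claim, let $\xi=\langle\varphi,Af\rangle$. Let $s_R$ be smooth and odd, equal to $0$ on $[0,R]$ and to $1$ on $[2R,\infty)$, with $0\le s_R'\le2/R$. By (4.1) with $F=s_R(\xi)$, and then by (4.2), for every $K>0$,

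$$\begin{aligned}\mathbb E_{\nu_\chi}\big[|\xi|\mathbb 1_{|\xi|\ge2R}\big]&\le\frac2R\|f\|_{H^1}^2+\alpha\,\mathbb E_{\nu_\chi}\big[\langle M,|f|\rangle\mathbb 1_{|\xi|>R}\big]\\&\le\frac2R\|f\|_{H^1}^2+\frac{\alpha K}R\,\mathbb E_{\nu_\chi}|\xi|+\alpha\,\mathbb E_\mu\big[(\langle M,|f|\rangle-K)_+\big].\end{aligned}$$

Use (2.3), let $R\to\infty$, and then let $K\to\infty$. □

## 4.2 Removal of the cut-offs

Fix $F\in\mathrm{Cyl}^b$ and put $a_{\chi,\varepsilon}(x)=\mathbb E_{\nu_\chi}[F\,M_\varepsilon(x)]$. By (2.1), $|a_{\chi,\varepsilon}|\le\|F\|_\infty$. We show that the ultraviolet limit is uniform in the volume.

**Lemma 4.2.** *The quantity $\omega(\varepsilon):=\sup_{\chi,x}\sup_{\varepsilon'\le\varepsilon}|a_{\chi,\varepsilon}(x)-a_{\chi,\varepsilon'}(x)|$ tends to zero as $\varepsilon\to0$.*

**Proof.** Let $w_\varepsilon=e^{\alpha^2G*g_\varepsilon}-1\ge0$. The Cameron–Martin formula for $\mu$ and (2.6) give

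$$a_{\chi,\varepsilon}(x)=\mathbb E_{\nu_\chi}\Big[F(\varphi+h_{\varepsilon,x})\,e^{-\langle M,\chi\,w_\varepsilon(\cdot-x)\rangle}\Big].$$

We have $\langle h_{\varepsilon,x},u_i\rangle=\alpha(g_\varepsilon*Cu_i)(x)$, and $|e^{-s}-e^{-t}|\le1\wedge|s-t|$ for $s,t\ge0$. By (4.2) and the translation invariance of the law of $M$ under $\mu$,

$$|a_{\chi,\varepsilon}(x)-a_{\chi,\varepsilon'}(x)|\lesssim\sum_i\|(g_\varepsilon-g_{\varepsilon'})*Cu_i\|_\infty+\mathbb E_\mu\big[1\wedge\langle M,|w_\varepsilon-w_{\varepsilon'}|\rangle\big].$$

The right-hand side does not depend on $\chi$ or $x$, and its first term vanishes as $\varepsilon,\varepsilon'\to0$. The functions $w_\varepsilon$ converge pointwise away from the origin. By (1.3), they are bounded by a multiple of

$$\bar w(y)=|y|^{-2\gamma}\mathbb 1_{|y|<1}+e^{-m|y|}.$$

Almost surely $M(\{0\})=0$, and $\langle M,\bar w\rangle<\infty$ by Proposition A.1 iii. Two applications of dominated convergence show that the second term vanishes too. □

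**Proof of Theorems 1.1 and 2.6.** Let $\chi_n\to1$ pointwise. Multiplication by $\rho$ is compact from $H^{-3}$ to $H^{-4}$. So, by (2.3), the laws of $\rho^2\varphi$ under $\nu_{\chi_n}$ are tight in $H^{-4}$. Let $\nu\in\mathcal P(\mathcal S')$ be the limit of $\nu_{\chi_n}$ along a subsequence.

By (4.1) and (2.5), $J_{\nu_\chi}(F,f)=\alpha\lim_{\varepsilon'\to0}\int\chi fa_{\chi,\varepsilon'}\,\mathrm dx$. Hence

$$\Big|J_{\nu_{\chi_n}}(F,f)-\alpha\int\chi_nf\,a_{\chi_n,\varepsilon}\,\mathrm dx\Big|\le\alpha\|f\|_{L^1}\,\omega(\varepsilon).$$

We let $n\to\infty$ along the subsequence, with $\varepsilon$ fixed. By the uniform integrability in Lemma 4.1, linear functionals are $\nu$-integrable and $J_{\nu_{\chi_n}}(F,f)\to J_\nu(F,f)$. By the first bound in (2.4), $a_{\chi_n,\varepsilon}(x)\to\mathbb E_\nu[F\,M_\varepsilon(x)]$. In particular $\mathbb E_\nu[M_\varepsilon(x)]\le1$, so $\langle B_\varepsilon,f\rangle$ is $\nu$-integrable. Inserting $f_\varepsilon$, we obtain

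$$\Big|J_\nu(F,f)-\alpha\int f_\varepsilon f\,\mathbb E_\nu[F\,M_\varepsilon(x)]\,\mathrm dx\Big|\le\alpha\|f\|_{L^1}\,\omega(\varepsilon)+\alpha\|F\|_\infty\|(1-f_\varepsilon)f\|_{L^1}.$$

The right-hand side tends to zero, so $\nu$ solves Problem A.

By Theorem 3.4, $\nu$ is the only solution. Thus the whole sequence converges, and its limit $\nu^{\exp}$ does not depend on $(\chi_n)$. It does not depend on $g$ or $(f_\varepsilon)$, because the measures $\nu_\chi$ do not. Finally, an isometry of the plane maps $(\nu_{\chi_n})$ to another sequence of the same kind, so $\nu^{\exp}$ is Euclidean invariant. □

**Remark 4.3.** The existence proof only uses $\tilde F\in C_b^1$. So $\nu^{\exp}$ also satisfies (1.2) for the $C^2$ cylinder functions allowed in [DGT22].

# 5 Non-existence of solutions for $\alpha^2\ge8\pi$

The argument plays two facts against each other. By domination, $J_\nu$ gives almost no weight to fields for which $\varphi_\delta$ exceeds $\alpha c_\delta$ somewhere. By (2.1), $J_\nu$ is dominated by the law of a field shifted by a Green function. Near the pole, such a field exceeds this level about half of the time.

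**Proof of Theorem 1.2.** Let $\gamma\ge2$ and suppose that $\nu$ is a solution. Fix $0\le f\in C_c^\infty$ and an integer $N\ge1$. For $n\ge2$ and $j=1,\dots,N$, put

$$\delta_j=e^{-n^j},\qquad v_j=c_{\delta_j}=\frac{n^j}{2\pi}+O(1).$$

Let $\Lambda_j$ be the set of points of $\delta_j\mathbb Z^2$ within distance $1$ of $\operatorname{supp}f$, so that $|\Lambda_j|\lesssim\delta_j^{-2}$. Take a smooth $\vartheta:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and define

$$F_n(\varphi)=\prod_{j=1}^N\prod_{z\in\Lambda_j}\vartheta\big(\varphi_{\delta_j}(z)-\alpha v_j\big)\in\mathrm{Cyl}^b.$$

*Step 1. We show that $J_\nu(F_n,f)\to J_\nu(1,f)$ as $n\to\infty$.* Let $S_n$ be the number of pairs $(j,z)$, with $z\in\Lambda_j$, such that $\varphi_{\delta_j}(z)>\alpha v_j$. Then

$$0\le1-F_n\le\mathbb 1_{S_n\ge1},\qquad|D_fF_n|\le\|\vartheta'\|_\infty\|f\|_\infty\,S_n.$$

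Apply Proposition 2.4 ii. to smooth approximations of the indicator of a half-line. With the Gaussian tail bound, this gives

$$\mathbb E_\nu S_n\le\mathbb E_\mu S_n\lesssim\sum_{j=1}^N\delta_j^{-2}\,v_j^{-1/2}e^{-\alpha^2v_j/2}\lesssim\sum_{j=1}^N\delta_j^{\gamma-2}\,v_j^{-1/2}.$$

This tends to zero, also when $\gamma=2$. Since $\langle\varphi,Af\rangle\in L^1(\nu)$, the claim follows.

*Step 2. We show that $\limsup_nJ_\nu(F_n,f)\le\alpha2^{-N}\|f\|_{L^1}$.* For $x\in\operatorname{supp}f$, choose measurably $z_j=z_j(x)\in\Lambda_j$ with $|z_j-x|\le\delta_j$. By (1.3), there is $K$, independent of $n,j,x,\varepsilon$, such that for $\varepsilon\le\delta_N$

$$(g_{\delta_j}*h_{\varepsilon,x})(z_j)\ge\alpha v_j-K.$$

Hence $F_n(\varphi+h_{\varepsilon,x})$ vanishes unless $\varphi_{\delta_j}(z_j)\le K+1$ for all $j$. From (2.2) and (2.1) we deduce

$$J_\nu(F_n,f)\le\alpha\int f(x)\,\nu\big(\varphi_{\delta_j}(z_j(x))\le K+1\text{ for }j=1,\dots,N\big)\,\mathrm dx. \tag{5.1}$$

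Fix $x$ and consider the vector $\big(v_j^{-1/2}\varphi_{\delta_j}(z_j)\big)_{j\le N}$. Under $\mu$ it is centered Gaussian with unit variances. By (1.3), the covariance of its components $i<j$ is $O(\sqrt{v_i/v_j})$, which tends to zero. So, under $\mu$, it converges in law to a standard Gaussian vector in $\mathbb R^N$.

The test functions $v_j^{-1/2}g_{\delta_j}(\cdot-z_j)$ have $L^1$ norms $v_j^{-1/2}\to0$. By Proposition 2.4 i., the vector therefore has the same limit in law under $\nu$. Thus the probability in (5.1) tends to $2^{-N}$, and dominated convergence gives the claim.

*Step 3. Conclusion.* Since $N$ is arbitrary, Steps 1 and 2 give $J_\nu(1,f)=0$ for all $0\le f\in C_c^\infty$. For such $f$, condition i. of Definition 2.2 implies $|J_\nu(F,f)|\le\|F\|_\infty J_\nu(1,f)=0$. By linearity in $f$ and condition ii., we get $J_\nu\equiv0$. Hence $\nu=\mu$, by Proposition 2.4 iv. But $\mathbb E_\mu[M_\varepsilon(x)]=1$, so (2.2) with $F=1$ reads $0=\alpha\int f\,\mathrm dx$ for all $f\in\mathcal S$. This is a contradiction. □

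# Appendix A Moment estimates for the Wick exponential

Bounds of the following kind are well known (see [Kah85, HKK20], and [DKRV16] for point iii.). We prove them in the form used above. We write $M_\varepsilon(D)=\int_DM_\varepsilon\,\mathrm dx$.

**Proposition A.1.** *Let $\gamma<2$, and let $p,q,\theta$ be as in (1.5). Then, uniformly in $\varepsilon\in(0,1]$:*

i. *$\mathbb E_\mu[M_\varepsilon(x)^p]\lesssim\varepsilon^{-\gamma pq}$;*

ii. *$\mathbb E_\mu\|\rho f_\varepsilon M_\varepsilon\|_{H^{-1}}^p\lesssim1$;*

iii. *$\int\big(|y|^{-2\gamma}\mathbb 1_{|y|<1}+e^{-m|y|}\big)M(\mathrm dy)<\infty$ $\mu$-a.s.*

**Proof.** Point i. follows from $\mathbb E_\mu[M_\varepsilon(x)^p]=e^{pq\alpha^2c_\varepsilon/2}$.

*Step 1. Fractional moments.* We claim that

$$\mathbb E_\mu\big[M_\varepsilon(B(x,r))^q\big]\lesssim r^{2\gamma q+\theta},\qquad\varepsilon\le r\le1. \tag{A.1}$$

Let $Z=\varphi_r(x)$. By (1.3), $\operatorname{Cov}(\varphi_\varepsilon(y),Z)=c_r+O(1)$ for $y\in B(x,r)$. Therefore

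$$\mathbb E_\mu\big[M_\varepsilon(y)e^{-(1-q)\alpha Z}\big]\simeq e^{-(1-q^2)\alpha^2c_r/2}\simeq r^{\gamma(1-q^2)},\qquad\mathbb E_\mu\big[e^{q\alpha Z}\big]\simeq r^{-\gamma q^2}.$$

Hölder's inequality gives

$$\mathbb E_\mu\big[M_\varepsilon(B(x,r))^q\big]\le\mathbb E_\mu\big[M_\varepsilon(B(x,r))e^{-(1-q)\alpha Z}\big]^q\;\mathbb E_\mu\big[e^{q\alpha Z}\big]^{1-q}\lesssim r^{2q+\gamma q(1-q)}.$$

The last exponent equals $2\gamma q+\theta$.

*Step 2. Moments of order $p$.* We claim that, for a dyadic square $Q$ of side $r\le1/2$,

$$\mathbb E_\mu[M_\varepsilon(Q)^p]\lesssim r^{2+\theta}. \tag{A.2}$$

If $r\le\varepsilon$, Jensen's inequality and point i. give the bound $r^{2p}\varepsilon^{-\gamma pq}\le r^{2+\theta}$. If $r>\varepsilon$, the Cameron–Martin formula gives

$$\mathbb E_\mu[M_\varepsilon(Q)^p]=\int_Q\mathbb E_\mu\Big[\Big(\int_Qe^{\alpha^2G*g_\varepsilon*g_\varepsilon(y-x)}M_\varepsilon(y)\,\mathrm dy\Big)^q\Big]\mathrm dx.$$

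By (1.3), the exponential is $\lesssim\sum_ss^{-2\gamma}\mathbb 1_{B(x,s)}(y)$, where $s$ runs over the powers of $2$ in $[\varepsilon,2r]$. By subadditivity of $t\mapsto t^q$ and (A.1), the right-hand side is $\lesssim r^2\sum_ss^\theta\lesssim r^{2+\theta}$.

*Step 3. Proof of ii.* Let $Q_0$ be a dyadic square of side $1/2$, and let $\mathcal D_j$ be the family of its dyadic subsquares of side $2^{-j}$. For $x,y\in Q_0$ we have $G(x-y)\lesssim\sum_{j\ge1}\mathbb 1_{|x-y|_\infty\le2^{-j}}$. Two points with $|x-y|_\infty\le2^{-j}$ lie in equal or adjacent squares of $\mathcal D_j$. Hence

$$\|\mathbb 1_{Q_0}M_\varepsilon\|_{H^{-1}}^2\lesssim\sum_{j\ge1}\sum_{Q\in\mathcal D_j}M_\varepsilon(Q)^2.$$

Since $p/2\le1$, subadditivity and (A.2) give

$$\mathbb E_\mu\|\mathbb 1_{Q_0}M_\varepsilon\|_{H^{-1}}^p\lesssim\sum_{j\ge1}\sum_{Q\in\mathcal D_j}\mathbb E_\mu[M_\varepsilon(Q)^p]\lesssim\sum_{j\ge1}2^{-j\theta}<\infty.$$

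Point ii. follows from Minkowski's inequality, the monotonicity of the $H^{-1}$ norm, and $\sum_{Q_0}\sup_{Q_0}\rho<\infty$.

*Step 4. Proof of iii.* The mean of $M$ is Lebesgue measure, so almost surely $M(\{0\})=0$ and $e^{-m|y|}$ is $M$-integrable. By (2.5) and Fatou's lemma, (A.1) holds for $M$ and all $r\le1$. Therefore

$$\mathbb E_\mu\Big[\Big(\int_{|y|<1}|y|^{-2\gamma}M(\mathrm dy)\Big)^q\Big]\lesssim\sum_{j\ge0}2^{2\gamma qj}\,\mathbb E_\mu\big[M(B(0,2^{-j}))^q\big]\lesssim\sum_{j\ge0}2^{-j\theta}<\infty.\qquad\square$$
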